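\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Zhe}{\mathalpha}{cyrletters}{17}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
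\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Separable algebras and torsors under arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballard, Duncan, Lamarche and McFaddin proved that a torsor under a connected reductive group is invisible to separable algebras exactly when it lifts to a coflasque resolution. We determine the invisible torsors for every affine group scheme of finite type over every field. For connected groups the same answer holds, with a resolution that may be of infinite type. For disconnected groups it is false, and we replace it by a criterion involving characters of Brauer groups.

We also determine when a single algebra detects all the torsors that can be detected. For a smooth group over a local or global function field, this happens if and only if the identity component is unirational.
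\end{abstract}

\maketitle

\section{Introduction}

A twisted form of $(\mathbb{P}^1)^n$ over a field $k$ is determined by a quaternion algebra over an \'etale $k$-algebra of degree $n$. This is an example of a \emph{separable algebra}, that is, a finite product of central simple algebras over finite separable extensions of $k$. Blunk \cite{Blunk} used separable algebras to classify sextic del Pezzo surfaces, and Duncan \cite{Duncan} did the same for a large class of toric varieties. How much of a twisted form can such algebras see in general?

Ballard, Duncan, Lamarche and McFaddin \cite{BDLM} made this a question about the automorphism group $G$. If $G$ acts on a separable algebra $A$, then each $G$-torsor $X$ gives a twisted algebra ${}^XA$. They introduced the set
\[
\Zhe(k,G)=\{X\in H^1(k,G) : {}^XA\cong A \text{ for every separable $k$-algebra $A$ with a $G$-action}\}.
\]
Their main theorem says that, for $G$ connected and reductive,
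\begin{equation}\label{eq:BDLM}
\Zhe(k,G)=\im\bigl(H^1(k,C)\to H^1(k,G)\bigr),
\end{equation}
where $C\to G$ is a coflasque resolution in the sense of Colliot-Th\'el\`ene \cite{CT}. They also remark on connected groups in characteristic zero and on finite constant groups. We know of no later extension. Yet the automorphism groups of $\mathbb{P}^1\times\mathbb{P}^1$ and of a sextic del Pezzo surface are disconnected, and in positive characteristic one meets wound unipotent and non-smooth groups as well.

We remove all of these restrictions. An \emph{algebraic group} will be any affine group scheme of finite type over a field. A \emph{coflasque resolution} of the identity component $G^\circ$ is a central extension
\[
1\to P\to C\to G^\circ\to 1,
\]
where $P$ is a possibly infinite product of quasi-trivial tori, and $C$ has no nontrivial central extension by $\gm$ over any finite separable extension of $k$. For reductive groups $C$ this is the usual notion.

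For a $G$-torsor $X$, let $\pi_0(X)$ be the finite \'etale scheme $X/G^\circ$. The fibre $X_u$ over a point $u\in\pi_0(X)(L)$ is a $G^\circ$-torsor over $L$. We write $B(X_u)\subseteq\Br(L)$ for the group of obstructions to lifting $X_u$ along the pushouts of $C_L$ by the characters $P_L\to\gm$.

\begin{theoremintro}\label{thm:main}
Let $G$ be an algebraic group over a field $k$. Then $G^\circ$ has a coflasque resolution $C\to G^\circ$, and for any such resolution the following hold.
\begin{enumerate}
\item A $G$-torsor $X$ lies in $\Zhe(k,G)$ if and only if, for every finite separable extension $L/k$ and every character $\lambda\colon\Br(L)\to\CC^\times$, there is a point $u\in\pi_0(X)(L)$ such that $\lambda$ is trivial on $B(X_u)$.
\item The image of $H^1(k,C)\to H^1(k,G)$ is contained in $\Zhe(k,G)$. The two sets are equal if $G$ is connected, or more generally if $G(L)\to\pi_0(G)(L)$ is surjective for all finite separable $L/k$. They are equal for every $G$ if $k$ is a local field.
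\end{enumerate}
\end{theoremintro}

The torsor $X$ lifts to $C$ precisely when one point $u\in\pi_0(X)(k)$ serves for all pairs $(L,\lambda)$. Thus \eqref{eq:BDLM} amounts to exchanging the quantifiers in (a), and in general this cannot be done. Over every global field, \eqref{eq:BDLM} fails for a group with two components and semisimple identity component (Example~\ref{ex:two}). Nor can it be repaired, functorially in the field, by using some other algebraic group in place of $C$ (Example~\ref{ex:three}).

\subsection{A single algebra}

For connected reductive groups, it is shown in \cite{BDLM} that one algebra already cuts out $\Zhe(k,G)$. We determine when there is an algebra that does so uniformly in the field.

\begin{theoremintro}\label{thm:single}
For an algebraic group $G$ over $k$, the following are equivalent.
\begin{enumerate}
\item There is a separable $k$-algebra $A$ with a $G$-action such that
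\[
\Zhe(K,G)=\ker\bigl(H^1(K,G)\to H^1(K,\Aut(A))\bigr)
\]
for every separable, not necessarily algebraic, extension $K/k$.
\item $G^\circ$ has a coflasque resolution of finite type that remains a coflasque resolution over every separable extension of $k$.
\item $\Hom_{k_s}(G^\circ,\gm)$ is torsion-free, and $\Ext^1_\Omega(G^\circ,\gm)$ is finite for every separably closed field $\Omega$ that is separable over $k$.
\end{enumerate}
If $G$ is smooth, these conditions are equivalent to the finiteness of $\Ext^1_{k_s}(G^\circ,\gm)$. They hold whenever $G^\circ$ is unirational. If $G^\circ$ is reductive, one algebra works in \textup{(a)} for all field extensions.
\end{theoremintro}

In particular, the conditions hold for every smooth group over a perfect field.

\subsection{Applications}

Suppose that $G^\circ$ is reductive. We will deduce that:
\begin{itemize}
\item over a nonarchimedean local field, separable algebras distinguish any two $G$-torsors;
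\item over a global field without real places, $\Zhe(k,G)$ lies between the image of $\Sha^1(k,G^\circ)$ and $\Sha^1(k,G)$.
\end{itemize}
Over local and global function fields, resolutions of infinite type are unavoidable even if one never extends the base field.

\begin{theoremintro}\label{thm:arith}
Let $G$ be a smooth algebraic group over a local or global field $k$ of positive characteristic. The following are equivalent.
\begin{enumerate}
\item $\Zhe(k,G)=\ker\bigl(H^1(k,G)\to H^1(k,\Aut(A))\bigr)$ for some separable algebra $A$ with a $G$-action.
\item $G^\circ$ has a coflasque resolution of finite type.
\item There is a surjection $C\to G^\circ$ from a smooth connected algebraic group such that $H^1(k,C)$ maps into $\Zhe(k,G)$.
\item $G^\circ$ is unirational.
\end{enumerate}
\end{theoremintro}

The passage from central extensions to algebras follows \cite{BDLM}, and our use of generic torsors follows Blinstein--Merkurjev \cite{BM} and Lourdeaux \cite{Lourdeaux}. The new step in Theorem~\ref{thm:main} is to compare separable algebras through character sums, in the spirit of Burnside's marks and of Gassmann equivalence. Theorem~\ref{thm:arith} also relies on Rosengarten's work on unirational groups and on Tate duality.

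Section~\ref{sec:coflasque} constructs coflasque resolutions and decides when they can be of finite type. Theorems~\ref{thm:main} and~\ref{thm:single} are proved in Section~\ref{sec:algebras}. Section~\ref{sec:fields} contains the examples, the applications and the proof of Theorem~\ref{thm:arith}. The Appendix proves a lifting result needed for that theorem.

\subsection*{Notation and Conventions}

The field $k$ is arbitrary, with separable closure $k_s$ and algebraic closure $\bar k$. The letter $L$ always denotes a finite separable extension of $k$. Torsors are right torsors. Cohomology is fppf, except that torsors under groups of infinite type are taken in the fpqc sense. We put $\Br(S)=H^2(S,\gm)$ and $\Zhe(K,G)=\Zhe(K,G_K)$.

For an affine group scheme $H$ over $k$ and a field $K/k$, we write $\widehat H(K)=\Hom_K(H,\gm)$, and we write $E_H(K)=\Ext^1_K(H,\gm)$ for the group of central extensions of $H_K$ by $\gm$. The centre of an algebra $A$ is $Z(A)$.

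\section{Coflasque resolutions}\label{sec:coflasque}

\subsection{Preliminaries on central extensions}\label{sec:prelim}

Let $H$ be an affine group scheme, and let $\xi\in E_H(K)$ be the class of
\[
1\to\gm\to H_\xi\to H_K\to1 .
\]
An $H$-torsor $Y$ over a $K$-scheme $S$ lifts to $H_\xi$ if and only if its obstruction $\partial_\xi(Y)\in\Br(S)$ vanishes. The obstruction is additive in $\xi$. For $Y$ over $K$ we therefore have a subgroup
\[
B(Y)=\{\partial_\xi(Y):\xi\in E_H(K)\}\subseteq\Br(K).
\]
Lemma~\ref{lem:exact} will show that this agrees with the definition in the introduction. If $H_K$ acts on a central simple $K$-algebra $D$, and $\xi$ is the pullback of $\GL_1(D)\to\PGL_1(D)$, then, with a suitable sign convention,
\begin{equation}\label{eq:twist}
[{}^YD]=[D]+\partial_\xi(Y).
\end{equation}

Every $\xi$ arises in this way with $D$ split, as in \cite[\S3]{BDLM}. Indeed, the central $\gm$ grades the regular representation $K[H_\xi]$, which surjects onto $K[t^{\pm1}]$. So $H_\xi$ has a nonzero finite-dimensional representation $V$ on which $\gm$ acts with weight one, and $\xi$ is the pullback of $\GL(V)\to\PGL(V)$. The determinant shows that $(\dim V)\xi=0$. In particular $E_H(K)$ is a torsion group.

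\begin{lemma}\label{lem:characters}
Let $H$ be an algebraic group and $K/k$ a separable extension. Then $\widehat H(k_s)$ is finitely generated, $\widehat H(K_s)=\widehat H(k_s)$, and
\[
\ker\bigl(E_H(K)\to E_H(K_s)\bigr)=H^1(K,\widehat H(k_s)).
\]
\end{lemma}

\begin{proof}
The group algebra of $\widehat H(k_s)$ is a Hopf subalgebra of $k_s[H]$, so it is finitely generated. A character over $K_s$ is a group-like element of $N\otimes_kK_s$ for some finite-dimensional subcoalgebra $N\subseteq k[H]$, that is, a $k$-algebra homomorphism $N^*\to K_s$. Its image is a finite extension of $k$ inside $K_s$, and hence lies in $k_s$. The last assertion is Galois descent, since the automorphisms of the split extension are the characters.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $C$ be an algebraic group over a field $K$. There is a $C$-torsor $V_0\to S$, with $S$ smooth and geometrically integral, such that every $C$-torsor over $K$ is the fibre at a point of $S(K)$, and such that $\eta\mapsto\partial_\eta(V_0)$ is an injection $E_C(K)\to\Br(S)$.
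\end{lemma}

\begin{proof}
Embed $C$ in $\GL_n$. Let $V$ be the space of $(n+1)\times n$ matrices, let $V_0$ be the open subset of matrices of rank $n$, and put $S=V_0/C$. This is a homogeneous space of $\GL_{n+1}$ that contains $\GL_n/C$, so the assertion about fibres follows from Hilbert's Theorem~90.

Suppose that $V_0\to S$ lifts to a $C_\eta$-torsor. The lift is a $\gm$-torsor over $V_0$, so it is isomorphic to $V_0\times\gm$. The action has the form $(v,t)c=(vc,tf(v,c))$, where $f$ is a unit on $V_0\times C_\eta$ satisfying
\[
f(v,cc')=f(v,c)f(vc,c'),\qquad f(v,z)=z\quad(z\in\gm).
\]
The complement of $V_0$ has codimension two, so the ring of functions on $V_0\times C_\eta$ is $K[V]\otimes K[C_\eta]$. Hence $f$ extends to a unit on $V\times C_\eta$ with the same properties. The character $f(0,-)$ splits $\eta$.
\end{proof}

\subsection{Coflasque resolutions of connected groups}

For the rest of this section, $H$ is a connected algebraic group over $k$.

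\begin{definition}
A connected affine group scheme $C$ is \emph{coflasque} if $E_C(L)=0$ for all finite separable $L/k$. A \emph{coflasque resolution} of $H$ is a central extension
\begin{equation}\label{eq:resolution}
1\to P\to C\to H\to1,
\end{equation}
where $P$ is a possibly infinite product of quasi-trivial tori and $C$ is coflasque.
\end{definition}

For a connected reductive group $C$ one has $E_C(L)=\Pic(C_L)$, and we recover the definition of Colliot-Th\'el\`ene \cite[\S\S1--2 and Corollaire~5.7]{CT}.

\begin{lemma}\label{lem:exact}
Let \eqref{eq:resolution} be any central extension of $H$ by a product of quasi-trivial tori. For every field $K/k$, pushout and pullback give an exact sequence
\[
\widehat P(K)\to E_H(K)\to E_C(K)\to0 .
\]
\end{lemma}

\begin{proof}
The pullback of $\xi$ splits if and only if $C_K\to H_K$ lifts to $H_\xi$. This happens if and only if $H_\xi$ is a pushout of $C_K$.

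An element of $E_C(K)$ is pulled back along a homomorphism $C_K\to\PGL(V)$, which kills the product of all but finitely many factors of $P$. To prove surjectivity, we may therefore assume that $P$ is a torus. Let $\widetilde C$ be a central extension of $C_K$ by $\gm$. The preimage $\widetilde P$ of $P_K$ is a normal torus in the connected group $\widetilde C$. It is central, because its automorphism scheme is \'etale. Permutation lattices have trivial $H^1$, so $\widetilde P\cong\gm\times P_K$ as an extension of $P_K$. Then $\widetilde C/P_K$ is a central extension of $H_K$ whose pullback is $\widetilde C$.
\end{proof}

For $\xi\in E_H(L)$ put
\[
C(L,\xi)=H\times_{R_{L/k}H_L}R_{L/k}H_\xi .
\]
This is a central extension of $H$ by $R_{L/k}\gm$. Over $L$, its pushout along the counit of Weil restriction is $H_\xi$. Consequently $\xi$ pulls back to zero on $C(L,\xi)_L$. Moreover, under Shapiro's isomorphism $H^2(k,R_{L/k}\gm)=\Br(L)$, the obstruction to lifting $Y\in H^1(k,H)$ to $C(L,\xi)$ is $\partial_\xi(Y_L)$.

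\begin{proposition}\label{prop:existence}
The group $H$ has a coflasque resolution. For any coflasque resolution $C\to H$, an $H$-torsor $Y$ over $k$ lifts to $C$ if and only if $B(Y_L)=0$ for all $L$.
\end{proposition}

\begin{proof}
Let $C$ be the fibre product over $H$ of all the groups $C(L,\xi)$ with $L\subseteq k_s$. Each map $E_H(L)\to E_C(L)$ is zero by construction and surjective by Lemma~\ref{lem:exact}. So $C$ is coflasque.

Now let \eqref{eq:resolution} be any coflasque resolution. The map $C_L\to H_L$ lifts to every $H_\xi$, so $B(Y_L)=0$ if $Y$ lifts to $C$. For the converse, write $P=\prod_iR_{L_i/k}\gm$, and let $C_i$ be the pushout of $C$ to the $i$th factor. By Shapiro's lemma, the obstruction to lifting $Y$ to $C_i$ lies in $B(Y_{L_i})=0$. Choose lifts $Y_i$. Their fibre product over $Y$ is a faithfully flat affine $Y$-scheme, and is a $C$-torsor lifting $Y$.
\end{proof}

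\subsection{Resolutions of finite type}

Call a coflasque resolution \emph{stable} if $C$ is of finite type and $E_C(K)=0$ for every separable extension $K/k$. Below, $\Omega$ ranges over the separably closed fields that are separable over $k$.

\begin{proposition}\label{prop:stable}
The group $H$ has a stable coflasque resolution if and only if $\widehat H(k_s)$ is torsion-free and every $E_H(\Omega)$ is finite. If $H$ is smooth, this is so if and only if $E_H(k_s)$ is finite.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:resolution} is stable. Then $E_H(\Omega)$ is a torsion quotient of $\widehat P(\Omega)$, so it is finite. If $\widehat H(k_s)$ had an element of prime order $\ell$, then so would $\widehat C(k_s)$. The field $K=k_s(t)$ has a cyclic extension of degree $\ell$, so Lemma~\ref{lem:characters} would give $E_C(K)\ne0$.

Conversely, assume either of the stated conditions. Note that $\widehat H(k_s)$ is automatically torsion-free if $H$ is smooth.

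\medskip
\textbf{Claim:} The map $E_H(k_s)\to E_H(\Omega)$ is surjective for every $\Omega$.

We may assume $k=k_s$. An element of $E_H(\Omega)$ comes from a central extension $\xi$ over a smooth connected affine $k$-scheme $S$ with $k(S)\subseteq\Omega$.

Suppose first that all the groups $E_H(\Omega')$ are finite. Take for $\Omega'$ a separable closure of $\bigcup_nk(S^n)$. Two of the pullbacks $p_i^*\xi$ agree over $\Omega'$. After renumbering, $p_1^*\xi\cong p_2^*\xi$ over some nonempty \'etale $S^n$-scheme $S'$. Choose a $k$-point of $S'$, lying over $(s_1,\dots,s_n)$. The preimage of $S\times\{(s_2,\dots,s_n)\}$ is a nonempty \'etale $S$-scheme over which $\xi$ is isomorphic to the constant extension $\xi_{s_2}$. The map $\Spec\Omega\to S$ lifts to this scheme, which proves the claim in this case.

Suppose next that $H$ is smooth and $E_H(k)$ is finite. We adapt the argument of \cite[Lemma~2.2]{RosPic}. After subtracting a constant extension, we may assume that $\xi_s=0$ for $s$ in a Zariski dense set $\Sigma\subseteq S(k)$. Let $\mathcal L$ be the line bundle on $H\times S$ underlying $\xi$. It is trivialized along $1\times S$. Since $H_{\bar k}$ is rational,
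\[
\Pic((H\times S)_{\bar k})=\Pic(H_{\bar k})\oplus\Pic(S_{\bar k})
\]
by \cite[Lemme~6.6]{Sansuc}. Hence $\mathcal L_{\bar k}$ has a generator $f$ that equals $1$ along $1\times S$.

By Rosenlicht's unit theorem, for $s\in\Sigma$ the restriction $f_s$ is the product of a character of $H_{\bar k}$ and a section defined over $k$. The group $\widehat H(\bar k)/\widehat H(k)$ is finitely generated, and it is torsion because $\bar k/k$ is purely inseparable. So it is finite. After replacing $\Sigma$ by a dense subset and dividing $f$ by a character, we may assume that $f_s$ is defined over $k$ for all $s\in\Sigma$. Expand $f$ in a $k$-basis of $\bar k$ containing $1$. The coefficients of the basis elements other than $1$ vanish on $H\times\Sigma$, so they are zero. Thus $\mathcal L$ is trivial. For smooth connected $H$ the map $E_H(\Omega)\to\Pic(H_\Omega)$ is injective \cite[\S1]{RosPic}, and the claim follows.

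\medskip
Choose finitely many pairs $(L,\xi)$ representing all of $E_H(k_s)$, and let $C_1$ be the fibre product of the corresponding groups $C(L,\xi)$. By the claim and Lemma~\ref{lem:exact}, every $E_{C_1}(\Omega)$ vanishes. The group $\Lambda=\widehat C_1(k_s)$ is a lattice, because it is an extension of a lattice by $\widehat H(k_s)$. Let $F/k$ be a finite Galois extension splitting $\Lambda$. For a separable extension $K/k$, put $L=F\cap K$, the intersection being taken in $K_s$. By Lemma~\ref{lem:characters} and inflation,
\[
E_{C_1}(K)=H^1(K,\Lambda)=H^1(\operatorname{Gal}(F/L),\Lambda)=E_{C_1}(L),
\]
and this group is finite. For each $L\subseteq F$, lift each element of $E_{C_1}(L)$ to some $\xi\in E_H(L)$. Let $C$ be the fibre product over $H$ of $C_1$ and these finitely many groups $C(L,\xi)$. The map $E_H(K)\to E_C(K)$ factors through $E_{C_1}(K)$, so it is zero. It is also surjective. Hence $C\to H$ is stable.
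\end{proof}

\section{Separable algebras}\label{sec:algebras}

In this section $G$ is an algebraic group over $k$ and $H=G^\circ$. Applying our notation to the trivial torsor, we obtain an $H$-torsor $G_g$ for each $g\in\pi_0(G)(L)$. It is a component of $G_L$, and need not be trivial. We will prove the following expanded form of Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:equivalence}
For a $G$-torsor $X$ over $k$, the following are equivalent.
\begin{enumerate}
\item $X\in\Zhe(k,G)$.
\item For every $L$, each character $\lambda$ of $\Br(L)$ is trivial on $B(X_u)$ for some $u\in\pi_0(X)(L)$.
\item For every $L$ and every $\xi\in E_H(L)$, the families of Brauer classes
\[
\bigl(\partial_\xi(X_u)\bigr)_{u\in\pi_0(X)(L)}\quad\text{and}\quad\bigl(\partial_\xi(G_g)\bigr)_{g\in\pi_0(G)(L)}
\]
agree up to order.
\item For every $L$ and every character $\lambda$ of $\Br(L)$, the families of characters of $E_H(L)$
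\[
\bigl(\xi\mapsto\lambda(\partial_\xi(X_u))\bigr)_{u\in\pi_0(X)(L)}\quad\text{and}\quad\bigl(\xi\mapsto\lambda(\partial_\xi(G_g))\bigr)_{g\in\pi_0(G)(L)}
\]
agree up to order.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:twisting}
The theorem also decides when two torsors can be told apart. Twisting by $X$ is an equivalence from separable algebras with a $G$-action to those with an action of $\Aut_G(X)$. Hence ${}^XA\cong{}^{X'}\!A$ for all $A$ if and only if $\operatorname{Isom}_G(X,X')$ lies in $\Zhe(k,\Aut_G(X))$.
\end{remark}

\begin{remark}
Nothing is lost by assuming that $G$ is affine. Any action of a group scheme $G$ of finite type on a finite-dimensional algebra factors through its largest affine quotient $G^{\mathrm{aff}}$. So $\Zhe(k,G)$ is the preimage of $\Zhe(k,G^{\mathrm{aff}})$.
\end{remark}

\subsection{Character sums and induced algebras}

Let $A$ be a separable algebra over a field $K$, let $M/K$ be a field extension, and let $\lambda$ be a character of $\Br(M)$. Each $K$-algebra homomorphism $z\colon Z(A)\to M$ gives a central simple $M$-algebra $A_z=A\otimes_{Z(A),z}M$. Define
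\[
t_\lambda(A)=\sum_{z\colon Z(A)\to M}\lambda([A_z])\in\CC .
\]
This number depends only on the isomorphism class of $A_M$, and it is additive on products of algebras.

\begin{lemma}\label{lem:marks}
Let $A$ and $A'$ be separable $k$-algebras whose simple factors all have the same degree over their centres. If $t_\lambda(A)=t_\lambda(A')$ for all $L$ and all characters $\lambda$ of $\Br(L)$, then $A\cong A'$.
\end{lemma}

\begin{proof}
For fixed $L$, the classes $[A_z]$ and $[A'_{z'}]$ generate a finite subgroup of $\Br(L)$, all of whose characters extend to $\Br(L)$. By Fourier inversion, the families $([A_z])_z$ and $([A'_{z'}])_{z'}$ agree up to order.

Among the simple factors of $A$ and $A'$, choose one whose centre $L$ has least degree over $k$. Say it is a factor $D$ of $A$. Then $[D]\in\Br(L)$ occurs in the first family, and so in the second. Thus there are a simple factor $D'$ of $A'$ and an embedding $Z(D')\to L$ carrying $[D']$ to $[D]$. By minimality the embedding is an isomorphism. The degrees agree, so $D'\cong D$. Remove these two factors and use induction.
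\end{proof}

Let $\xi\in E_H(L)$, and choose a nonzero weight one representation $V$ of $H_\xi$. Then $H$ acts on the $k$-algebra $\End_L(V)$ through $H\to R_{L/k}H_L$, and on $k[G]$ by right translation. Define the \emph{induced algebra}
\[
A(L,\xi)=\bigl(k[G]\otimes_k\End_L(V)\bigr)^H,
\]
with $G$ acting by left translation. For a $G$-torsor $X$ over a field $K/k$, evaluation at $1\in G$ gives
\[
{}^XA(L,\xi)=\bigl(K[X]\otimes_kA(L,\xi)\bigr)^G=\bigl(K[X]\otimes_k\End_L(V)\bigr)^H .
\]
The right side is the twist of $\End_L(V)$ by the $H$-torsor $X\times_k\Spec L\to\pi_0(X)\times_k\Spec L$. It is therefore an Azumaya algebra of degree $\dim V$ over the finite \'etale $K$-scheme $\pi_0(X)\times_k\Spec L$. In particular $A(L,\xi)$ is separable.

An $M$-point of this \'etale scheme is a pair consisting of $u\in\pi_0(X)(M)$ and a $k$-embedding $\sigma\colon L\to M$. By \eqref{eq:twist}, the fibre at this point has class $\partial_{\sigma\xi}(X_u)$. Hence
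\begin{equation}\label{eq:trace}
t_\lambda\bigl({}^XA(L,\xi)\bigr)=\sum_{\sigma\colon L\to M}\ \sum_{u\in\pi_0(X)(M)}\lambda\bigl(\partial_{\sigma\xi}(X_u)\bigr).
\end{equation}

\begin{lemma}\label{lem:key}
Let $X$ be a $G$-torsor over $K/k$, and let $M/K$ be a field extension. Suppose that $L$ embeds in $M$ over $k$, and that every such embedding induces a surjection $E_H(L)\to E_H(M)$. If ${}^XA(L,\xi)\cong A(L,\xi)_K$ for all $\xi\in E_H(L)$, then each character $\lambda$ of $\Br(M)$ is trivial on $B(X_u)$ for some $u\in\pi_0(X)(M)$.
\end{lemma}

\begin{proof}
Regard \eqref{eq:trace} as a function of $\xi$. Each summand on the right is a character of $E_H(L)$. By hypothesis, the sum is unchanged if $X$ is replaced by the trivial torsor. For that torsor the trivial character occurs, at the identity component. Distinct characters are linearly independent, so the trivial character also occurs for $X$. Thus there is a pair $(\sigma,u)$ with $\lambda(\partial_{\sigma\xi}(X_u))=1$ for all $\xi$. The classes $\sigma\xi$ exhaust $E_H(M)$.
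\end{proof}

\subsection{Comparing coflasque resolutions and separable algebras}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Lemma~\ref{lem:key}, with $K=k$ and $M=L$, shows that (a) implies (b).

Assume (b), and let $A$ be a separable algebra with a $G$-action. The decomposition of $A$ according to the degrees of its simple factors is $G$-stable, so we may assume that these degrees are all equal. The simple factors of ${}^XA$ then have the same degree. Fix $L$ and $\lambda$, and choose $u$ as in (b). The torsor $X_L$ is induced from $X_u$, so $({}^XA)_L={}^{X_u}(A_L)$. The connected group $H$ acts trivially on the \'etale algebra $Z(A)$. Thus ${}^{X_u}(A_L)$ has the same centre as $A_L$, and its fibre at $z\colon Z(A)\to L$ is ${}^{X_u}(A_z)$. By \eqref{eq:twist}, the class of this fibre differs from $[A_z]$ by an element of $B(X_u)$. It follows that $t_\lambda({}^XA)=t_\lambda(A)$. Lemma~\ref{lem:marks} gives ${}^XA\cong A$, which is (a).

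Condition (b) passes from $X$ to $X_L$, so it implies $X_L\in\Zhe(L,G)$. Apply this to the induced algebra $A(L,\xi)$, formed with $L$ as the base field. The simple factors with centre $L$ of this algebra and of its twist have the two families in (c) as their Brauer classes. So (b) implies (c).

Assume (c). Applying $\lambda$ and summing shows that the two families of characters in (d) have the same sum. Linear independence gives (d). Finally, (d) implies (b) because $B(G_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The resolution exists by Proposition~\ref{prop:existence}, and (a) is contained in Theorem~\ref{thm:equivalence}. The reductions of $X$ to $H$ are the torsors $X_u$ with $u\in\pi_0(X)(k)$. By Proposition~\ref{prop:existence}, $X$ comes from $H^1(k,C)$ if and only if one of them satisfies $B((X_u)_L)=0$ for all $L$. Together with (a), this proves the inclusion in (b).

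Now let $X\in\Zhe(k,G)$. By (a), there is a point $u\in\pi_0(X)(k)$. If all the maps $G(L)\to\pi_0(G)(L)$ are surjective, then all the torsors $G_g$ are trivial. Theorem~\ref{thm:equivalence}(c) then gives $B((X_u)_L)=0$ for all $L$.

If $k$ is local, then $\Br(k)$ has an injective character. By (a), we can choose $u$ so that $Y=X_u$ has $B(Y)=0$. Let $\xi\in E_H(L)$. The corestriction of $\partial_\xi(Y_L)$ is the obstruction attached to the pushout of $C(L,\xi)$ along the norm, so it lies in $B(Y)=0$. The corestriction $\Br(L)\to\Br(k)$ is injective for local fields. Hence $B(Y_L)=0$.
\end{proof}

Given an action of $G$ on a separable algebra $A$, the group $H$ maps to $\Aut(A)^\circ=\PGL_1(A)$. Put
\[
C_A=H\times_{\PGL_1(A)}\GL_1(A).
\]
This is a central extension of $H$ by the quasi-trivial torus $\GL_1(Z(A))$. By Hilbert's Theorem~90, the image of $H^1(K,C_A)$ lies in the kernel of $H^1(K,G)\to H^1(K,\Aut(A))$.

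\begin{proof}[Proof of Theorem~\ref{thm:single}]
The equivalence of (b) and (c), and the criterion for smooth groups, are Proposition~\ref{prop:stable}. If $H$ is unirational, then $E_H(k_s)$ is finite by a theorem of Gabber \cite[Theorem~1.3]{RosPic}.

Assume (b), and let $F/k$ be a finite Galois extension splitting $P$. The groups $E_H(L)$ are finite, being torsion quotients of lattices. Put
\[
A=\prod_{k\subseteq L\subseteq F}\ \prod_{\xi\in E_H(L)}A(L,\xi).
\]
By taking direct sums, we choose the weight one representations to have pairwise distinct dimensions. Let $K/k$ be separable, and suppose that ${}^XA\cong A_K$. Comparing degrees, we find that ${}^XA(L,\xi)\cong A(L,\xi)_K$ for each factor.

Let $M/K$ be finite and separable, and put $L=F\cap M$. Then $\widehat P(M)=\widehat P(L)$ and $E_C(M)=0$. By Lemma~\ref{lem:exact}, the map $E_H(L)\to E_H(M)$ is surjective. Since $F/k$ is normal, every $k$-embedding $L\to M$ has image $L$. So Lemma~\ref{lem:key} applies, and Theorem~\ref{thm:equivalence} gives $X\in\Zhe(K,G)$. The opposite inclusion holds by definition. This proves (a). If $H$ is reductive, the resolution of \cite[Proposition~4.1]{CT} stays coflasque over all extensions, so the same argument works for all $K$.

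Assume (a), and put $C=C_A$. Let $K/k$ be separable, and let $\xi\in E_H(K)$. Take the $C_K$-torsor $V_0\to S$ of Lemma~\ref{lem:generic}, and let $Y\to S$ be the induced $H$-torsor. The field $K(S)$ is separable over $k$. By (a), the $G$-torsor induced by the generic fibre of $Y$ lies in $\Zhe(K(S),G)$. By Theorem~\ref{thm:equivalence}(c), there is a point $g\in\pi_0(G)(K(S))=\pi_0(G)(K)$ such that $\partial_\xi(Y)=\partial_\xi(G_g)$ in $\Br(K(S))$.

Since $\Br(S)$ injects into $\Br(K(S))$, the class $\partial_\xi(Y)\in\Br(S)$ is constant. The torsor $Y$ has a trivial fibre over $S(K)$, so the class is zero. By Lemma~\ref{lem:generic}, $\xi$ pulls back to zero in $E_C(K)$. Lemma~\ref{lem:exact} now gives $E_C(K)=0$, which proves (b).
\end{proof}

\section{Particular groups and fields}\label{sec:fields}

\subsection{Disconnected groups}

The next two examples show that the point $u$ in Theorem~\ref{thm:main}(a) must be allowed to depend on $\lambda$, and also on $L$.

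\begin{ex}\label{ex:three}
Let $D_1,D_2,D_3$ be pairwise non-isomorphic quaternion algebras over $k$, and put $D=D_1\times D_2\times D_3$. The component group of $\Aut(D)$ is $S_3$. Let $G$ be the preimage of $A_3$, and let $X$ be its complement, which is a $G$-torsor. Then $H=G^\circ=\PGL_1(D)$ has the coflasque resolution $C=\GL_1(D)$, and $H^1(k,C)$ is trivial. The torsor $X$ is nontrivial, so it does not lift to $C$.

The components of $X$ are indexed by the transpositions. By \eqref{eq:twist}, the group $B((X_{(ij)})_L)$ is generated by $[D_i]_L-[D_j]_L$. A character of $\Br(L)$ takes values $\pm1$ on the three classes $[D_i]_L$, so it agrees on two of them. Hence $X\in\Zhe(k,G)$.

Moreover, there is no homomorphism of algebraic groups $C'\to G$ such that $H^1(K,C')$ has image $\Zhe(K,G)$ for all separable $K/k$. Suppose otherwise, and let $\mathcal X\to S$ be the $G$-torsor induced by the $C'$-torsor of Lemma~\ref{lem:generic}. Its generic fibre lies in $\Zhe(k(S),G)$. So the $A_3$-torsor $\mathcal X/H$ is generically trivial, and hence trivial. For each section $u$ and each $\xi\in E_H(k)$, Theorem~\ref{thm:equivalence}(c) shows that $\partial_\xi(\mathcal X_u)\in\Br(S)$ is generically constant, and hence constant. Both the trivial torsor and $X$ occur as fibres of $\mathcal X$ over $S(k)$. This is impossible, since the first has a component with $B=0$ and the second does not.
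\end{ex}

\begin{ex}\label{ex:two}
Let $k$ be a global field, with distinct separable quadratic extensions $L_1$ and $L_2$. Choose two finite places of $k$ that split in $L_i$ and are inert in the other field. Let $D_i$ be the quaternion algebra over $L_i$ ramified at exactly one place above each of them, and nowhere else. Let $b_i\in\Br(L_i)$ be the difference between $[D_i]$ and its conjugate. Then $b_i$ is nonzero, has trivial corestriction, and is split by $L_1L_2$.

The component group of $\Aut_k(D_1)\times\Aut_k(D_2)$ is $(\Z/2)^2$. Let $G$ be the preimage of the diagonal, and let $X$ be its complement. We may take $C=\GL_1(D_1)\times\GL_1(D_2)$, with $H^2(k,P)=\Br(L_1)\times\Br(L_2)$. The two components $X_1$ and $X_2$ of $X$ have obstructions $(b_1,0)$ and $(0,b_2)$. So $X$ does not lift to $C$.

If $L$ does not contain $L_i$, then the characters of $R_{L_i/k}\gm$ over $L$ are the powers of the norm, and so $B((X_i)_L)=0$. The same vanishing holds if $L$ contains $L_1L_2$. For every $L$, it therefore holds for some $i$. Hence $X\in\Zhe(k,G)$.
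\end{ex}

\subsection{Local and global fields}

\begin{lemma}\label{lem:local}
Let $G$ be an algebraic group over a global field $k$, and let $v$ be a place. Then $\Zhe(k,G)$ maps into $\Zhe(k_v,G)$.
\end{lemma}

\begin{proof}
Let $X\in\Zhe(k,G)$. We check Theorem~\ref{thm:equivalence}(c) for a finite separable extension $M/k_v$ and a class $\xi\in E_{G^\circ}(M)$. Choose $L\subseteq M$ dense, and so large that all $M$-points of $\pi_0(X)$ and $\pi_0(G)$ are defined over $L$. Since $M/L$ is separable, $\xi$ is the fibre at some $s\in S(M)$ of a central extension $\Xi$ over a smooth $L$-scheme $S$.

The finitely many classes $\partial_\Xi(X_u)$ and $\partial_\Xi(G_g)$ in $\Br(S)$ take locally constant values on $S(M)$ \cite[Proposition~8.2.9]{Poonen}. By the inverse function theorem in \'etale coordinates, there are points $s'\in S(M)$ arbitrarily near $s$ that are defined over finite separable extensions $L'/L$ inside $M$. The condition for $(L',\Xi_{s'})$ gives the condition for $(M,\xi)$.
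\end{proof}

\begin{proposition}
Suppose that $G^\circ$ is reductive. If $k$ is a nonarchimedean local field, then any two non-isomorphic $G$-torsors are distinguished by a separable algebra. If $k$ is a global field without real places, then
\[
\im\bigl(\Sha^1(k,G^\circ)\to H^1(k,G)\bigr)\subseteq\Zhe(k,G)\subseteq\Sha^1(k,G).
\]
\end{proposition}

\begin{proof}
Over a nonarchimedean local field, coflasque reductive groups have trivial $H^1$ \cite[\S4.1]{BDLM}. The first statement follows from Theorem~\ref{thm:main}(b) and Remark~\ref{rem:twisting}. With Lemma~\ref{lem:local}, it gives the inclusion on the right. If $Y\in\Sha^1(k,G^\circ)$, then every $B(Y_L)$ vanishes by the Hasse principle for Brauer groups. This gives the inclusion on the left.
\end{proof}

We need three results of Rosengarten. In the first two, $k$ has characteristic $p$ and $[k:k^p]=p$.
\begin{itemize}
\item[(R1)] An extension of unirational groups is unirational. A smooth connected algebraic group $H$ is unirational if and only if $H^{\mathrm{ab}}/pH^{\mathrm{ab}}$ is \cite[Theorem~2.4 and \S4]{RosExt}.
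\item[(R2)] Let $\Phi$ be a separable $p$-polynomial in $n$ variables. Its principal part is the sum of the leading terms in the individual variables. If the principal part defines a bijection $k^n\to k$, then $\ker\Phi$ is unirational (\cite[Propositions~6.4 and~6.9]{RosPerm} and \cite[Proposition~2.2]{RosExt}).
\item[(R3)] Let $U$ be a commutative algebraic group with fppf dual sheaf $\widehat U$. Over a local function field, cup product gives a perfect pairing of $H^1(k,U)$ with $H^1(k,\widehat U)$, and of $H^2(k,U)$ with the profinite completion of $\widehat U(k)$. Over a global function field, $\Sha^2(k,U)$ is finite \cite[\S1.2]{RosTate}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
By Theorem~\ref{thm:single}, (d) implies (a) and (b). Condition (a) implies (c) with $C=C_A$, and (b) implies (c) by Theorem~\ref{thm:main}.

Assume (c), and suppose that $H=G^\circ$ is not unirational. Let $U$ be the quotient of $H^{\mathrm{ab}}/pH^{\mathrm{ab}}$ by its maximal split unipotent subgroup. Then $U$ is wound, and it is not unirational by (R1). Fix a place $v$, with $k_v=k$ if $k$ is local.

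Let $Y$ be an $H$-torsor that lifts to $C$. By (c) and Lemma~\ref{lem:local}, the $G$-torsor induced by $Y_{k_v}$ lies in $\Zhe(k_v,G)$. Apply Theorem~\ref{thm:equivalence}(d) to an injective character of $\Br(k_v)$. It shows that the homomorphism $\xi\mapsto\partial_\xi(Y_{k_v})$ on $E_H(k_v)$ is one of the finitely many homomorphisms $\xi\mapsto\partial_\xi(G_g)$.

A class in $H^1(k_v,\widehat U)$ twists the split extension into an element of $E_U(k_v)$, whose obstruction map is cup product with that class, up to sign. By (R3), the homomorphism above therefore determines the image of $Y$ in $H^1(k_v,U)$. So $H^1(k,C)\to H^1(k_v,U)$ has finite image. This contradicts Proposition~\ref{prop:lifting} below.
\end{proof}

\appendix
\section{Lifting torsors from a non-unirational quotient}

\begin{proposition}\label{prop:lifting}
Let $k$ be a local or global field of characteristic $p$, and let $v$ be a place, with $k_v=k$ in the local case. Let $C\to U$ be a surjection of smooth connected algebraic groups, where $U$ is commutative, $p$-torsion, wound and not unirational. Then $H^1(k,C)\to H^1(k_v,U)$ has infinite image.
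\end{proposition}

The obstruction to lifting a $U$-torsor need not be additive. We will use the fact that it is polynomial. For a torus $T$ and a class $\beta\in H^2(\A^m,T)$, put
\[
\Delta^d\beta=\sum_{I\subseteq\{1,\dots,d\}}(-1)^{d-|I|}s_I^*\beta\in H^2((\A^m)^{d+1},T),
\]
where $s_I(a_0,\dots,a_d)=a_0+\sum_{i\in I}a_i$.

\begin{lemma}\label{lem:polynomial}
Over a field of characteristic $p$, suppose that $\beta(0)=0$. Then $\beta$ is torsion, and $\Delta^d\beta=0$ for all large $d$.
\end{lemma}

\begin{proof}
By the Hochschild--Serre spectral sequence, a class in $H^2(\A^r,T)$ that vanishes over $k_s$ is constant. All our classes vanish at the origin, so we may assume $k=k_s$ and $T=\gm$. The group $\Br(\A^r)$ is then $p$-primary torsion.

Let $R$ be a polynomial ring over $k$. It is a filtered colimit of smooth $\mathbb F_p$-algebras, so there is an exact sequence of \'etale sheaves
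\[
0\to\gm/p\xrightarrow{d\log}\Omega^1\xrightarrow{1-C^{-1}}\Omega^1/d\mathcal O\to0,
\]
with differentials taken over $\mathbb F_p$ and $C^{-1}$ the inverse Cartier operator \cite[\S0.2.4]{Illusie}. This yields a surjection $\Omega^1_R\to\Br(R)[p]$, functorial in $R$. A differential form whose coefficients are polynomials of degree at most $e$ is killed by $\Delta^d$ for $d>e+1$. This proves the lemma when $p\beta=0$.

In general we use induction on the order of $\beta$. If $\Delta^d(p\beta)=0$, then $\Delta^d\beta$ is $p$-torsion, so $\Delta^e\Delta^d\beta=0$ for large $e$. The class $\Delta^{d+e}\beta$ is a pullback of $\Delta^e\Delta^d\beta$, obtained by allowing increments only in the variable $a_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
By \cite[B.1.7 and B.1.13]{CGP}, $U$ is the kernel of a separable $p$-polynomial $\Phi\colon\ga^n\to\ga$ whose principal part $\sum c_ix_i^{q_i}$ has no nontrivial zero over $k$. Thus $H^1(k_v,U)=k_v/\Phi(k_v^n)$. The subgroup $\Phi(k_v^n)$ is open, because $\Phi$ is smooth.

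\medskip
\textbf{Claim:} The group $H^1(k_v,U)$ is infinite.

Let $q=\max q_i$. By (R2), the direct sum $\bigoplus c_ik^{q_i}$ is a proper $k^q$-subspace of $k$. Counting dimensions gives $\delta:=\sum1/q_i<1$. Since $k_v=k\otimes_{k^q}k_v^q$, the sum $\sum c_ik_v^{q_i}$ is still direct. Equivalence of norms over $k_v^q$ gives $|\sum c_ix_i^{q_i}|\ge\epsilon\max|x_i|^{q_i}$ for some $\epsilon>0$, where $|\cdot|$ is the normalized absolute value. Outside a bounded set, the same bound holds for $|\Phi(x)|$.

The group $\{x:|\Phi(x)|\le\rho\}$ therefore has volume $O(\rho^\delta)$ as $\rho\to\infty$. It contains the open subgroup $\Phi^{-1}(\mathcal O_v)$. For $\rho\ge1$ in the value group, $\Phi(k_v^n)$ thus meets only $O(\rho^\delta)$ of the $\rho$ cosets of $\mathcal O_v$ in the ball of radius $\rho$. So it has infinite index.

\medskip
Let $T$ be a maximal torus of $C$ and $Q$ its centralizer. The group $W=Q/T$ is unipotent. Cartan subgroups map onto Cartan subgroups \cite[11.14]{Borel}, so we obtain a surjection $W\to U$.

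\medskip
\textbf{Claim:} The $U$-torsor $\Phi\colon\A^n\to\A^1$ lifts to a $W$-torsor over $\A^1$ with trivial fibre at $0$.

Embed $W$ in a group of upper unitriangular matrices, and intersect the kernel of $W\to U$ with a central series whose quotients are $\ga$. This factors $W\to U$ into central extensions by subgroup schemes $N\subseteq\ga$. Each quotient $\ga/N$ is $0$ or $\ga$, so $H^2(\A^1,N)=0$. Hence we can lift at each stage. After modifying the lift by a class in $H^1(k,N)$, its fibre at $0$ is again trivial.

\medskip
Let $\beta\in H^2(\A^1,T)$ be the obstruction to lifting this torsor along the central extension $Q\to W$. Then $\beta(0)=0$. Whenever $a\in k$ satisfies $\beta(a)=0$, the class of $a$ in $H^1(k,U)$ comes from $H^1(k,Q)$, and hence from $H^1(k,C)$. By Lemma~\ref{lem:polynomial}, there are integers $m,d\ge1$ such that $m\beta=0$ and $\Delta^j\beta=0$ for $j\ge d$.

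\medskip
\textbf{Claim:} There is a subring $R\subseteq k$, dense in $k_v$, on which $\beta$ takes finitely many values.

By (R3), the $m$-torsion of $H^2(-,T)$ is finite over a local field. If $k$ is local, take $R=k$. If $k$ is global, let $R$ be the ring of $\Sigma$-integers, where $\Sigma\supsetneq\{v\}$ is a finite set of places such that the torus $T$ and the class $\beta$ extend over $R$. This ring is dense in $k_v$ by strong approximation. For $a\in R$ and $w\notin\Sigma$, the class $\beta(a)$ vanishes over $k_w$, since $H^2(\mathcal O_w,T)=0$. It takes finitely many values at each $w\in\Sigma$, and $\Sha^2(k,T)$ is finite. The claim follows.

\medskip
Choose $e_1,e_2,\ldots\in R$ whose classes in $H^1(k_v,U)$ are linearly independent over $\mathbb F_p$. For a finite set $I$ of indices, put $e_I=\sum_{i\in I}e_i$. By Ramsey's theorem, we may pass to a subsequence such that $\beta(e_I)$ depends only on $|I|$ when $|I|<d$. The difference
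\[
\sum_{J'\subseteq J}(-1)^{|J|-|J'|}\beta(e_{J'})
\]
vanishes when $J$ is empty or $|J|\ge d$. Otherwise it depends only on $j=|J|$, and we call it $b_j$. M\"obius inversion gives
\[
\beta(e_I)=\sum_{j=1}^{d-1}\binom{|I|}{j}b_j
\]
for every $I$. If $|I|=m\cdot d!$, then all these binomial coefficients are divisible by $m$, so $\beta(e_I)=0$. These sets $I$ give infinitely many classes in $H^1(k_v,U)$ that come from $H^1(k,C)$.
\end{proof}

\end{document}
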